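# Short proofs of Elon's theorems on Gaussian waves on the regular tree

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give short, self-contained proofs of the main results of Elon's *Gaussian waves on the regular tree*. The phase transition of the level sets follows from the stability of a linear recursion and Kolmogorov's zero–one law. The uniform bound on entropic repulsion follows from one integration by parts. We also recover the equation for the critical level. The proofs cover every eigenvalue $|\lambda|<d$, with no case distinctions.

## 1. Results

Let $T$ be the $d$-regular tree, $d\ge3$, and put $q=d-1$. Fix a real $\lambda$ with $|\lambda|<d$. This range contains the spectrum $[-2\sqrt q,2\sqrt q]$, which is the range treated in [1].

A *Gaussian wave* is a real, jointly Gaussian family $(\psi(v))_{v\in T}$ such that

- (i) almost surely $\sum_{u\sim v}\psi(u)=\lambda\psi(v)$ for all $v$;
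- (ii) $\operatorname{Var}\psi(v)=1$ for all $v$;
- (iii) $\mathbb E[\psi(u)\psi(v)]$ is invariant under the automorphisms of $T$.

Define
$$\phi_0=1,\qquad \phi_1=\lambda/d,\qquad q\phi_{k+1}=\lambda\phi_k-\phi_{k-1}\quad(k\ge1).\tag{1}$$

**Theorem 1 (existence and uniqueness).** *A Gaussian wave exists and is unique in law. It is centered, with covariance $\phi_{\operatorname{dist}(u,v)}$.*

**Theorem 2 (phase transition).** *There is a constant $\alpha_c\in\mathbb R$ such that, almost surely, $\{\psi>\alpha\}$ has an infinite component for every $\alpha<\alpha_c$, and only finite components for every $\alpha>\alpha_c$.*

Let $X_1,X_2,\dots$ be the values of $\psi$ along a simple path. Put
$$A_n=\{X_1,\dots,X_n>\alpha\},\qquad p_n=p_n(\alpha)=\mathbb P(A_n).$$

**Theorem 3 (bounded entropic repulsion).** *There are $c,C>0$, depending only on $d$ and $\lambda$, such that for all $\alpha\in\mathbb R$, all $1\le k\le n$ and all $x\ge C(1+|\alpha|)$,*
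$$\mathbb P(X_k\ge x\mid A_n)<e^{-cx^2}.$$

**Theorem 4 (the critical level).** *The limit $r(\alpha)=\lim_n p_n(\alpha)^{1/n}$ exists for every $\alpha$, and $\alpha_c$ is the unique solution of $r(\alpha)=1/q$.*

### Previous work

For $|\lambda|\le2\sqrt q$, Theorems 1, 2 and 3 are Theorems 1.1, 1.3 and 1.2 of Elon [1]. The equation in Theorem 4 appears at the end of his proof of the phase transition.

Elon proves Theorem 3 from single-site conditional laws. For $d\le10$ his argument needs a case analysis with up to six rounds of polynomial inequalities. He uses Theorem 3 and two further estimates on path probabilities to show that the level sets are quasi-Bernoulli. Theorem 2 then follows from percolation theorems of Lyons [5] and Häggström [4]. Elon and Smilansky [2] outline the same proof. I know of no other proof of Theorems 2–4 in the literature.

Csóka, Gerencsér, Harangi and Virág [3] gave an elementary recursive construction of the wave for $|\lambda|\le d$. Existence and continuity of $r$ are known for a wide class of stationary Gaussian processes [6]. Sznitman [7] proved a spectral analogue of Theorem 4 for the Gaussian free field on $T$.

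### What is new

The contribution is the proofs of Theorems 2–4.

- **Theorem 2** is proved directly, without Theorem 3, the quasi-Bernoulli property, the theorems of Lyons and Häggström, or ergodic theory. The critical level is a tail variable of the noise that drives the wave.
- **Theorem 3** is reduced, by one integration by parts, to a differential inequality for the tail of $X_k$. This replaces Section 3 and the appendix of [1].
- **Theorem 4** follows from Theorem 3 and a branching argument, with no second moment estimate. We include uniqueness of the solution; in [1] the strict monotonicity of $r$ is asserted without proof.

The construction in Section 2 is that of [3], and the first moment bound in Section 3 is Elon's. Both are proved again here. Beyond elementary facts, we use only Kolmogorov's zero–one law and the survival of supercritical Galton–Watson processes. Theorem 4 also uses Fekete's lemma and Prékopa's theorem.

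## 2. The recursion, and the proof of Theorem 1

**Lemma (stability).** *There is $D=D(d,\lambda)<\infty$ such that every real sequence with*
$$x_j=\frac{\lambda x_{j-1}-x_{j-2}}q+e_j\qquad(j\ge3)$$
*satisfies $|x_n|\le D\max(|x_1|,|x_2|,|e_3|,\dots,|e_n|)$. If $e_j=0$ for all large $j$, then $x_n\to0$ exponentially fast.*

*Proof.* We have $(x_{j-1},x_j)=R(x_{j-2},x_{j-1})+(0,e_j)$, where $R$ is a $2\times2$ matrix whose eigenvalues are the roots of $qz^2-\lambda z+1$. Non-real roots have modulus $q^{-1/2}<1$. A real root with $|z|\ge1$ would give $|\lambda|=q|z|+1/|z|\ge d$. So both roots lie in the open unit disc, and $\|R^m\|$ decays exponentially. Iterating the recursion proves both claims, with $D=\sum_{m\ge0}\|R^m\|_{\infty\to\infty}$. ∎

In particular $B=1+2\sum_{k\ge1}|\phi_k|$ is finite. The symmetric matrix $\Sigma_n=(\phi_{|i-j|})_{i,j\le n}$ has absolute row sums at most $B$, so
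$$z^{\mathsf T}\Sigma_nz\le B|z|^2\qquad(z\in\mathbb R^n).\tag{2}$$

**Uniqueness.** By (iii), $\mathbb E[\psi(u)\psi(v)]$ depends only on $\operatorname{dist}(u,v)$. Multiplying (i) by $\psi(u)$ and taking expectations shows that it equals $s\phi_{\operatorname{dist}(u,v)}$, where $s=\mathbb E\psi(v)^2$. By (ii), $|\mathbb E\psi(v)|=\sqrt{s-1}$ for every $v$. Choose signs $\varepsilon_j$ with $\varepsilon_j\mathbb EX_j\ge0$. Then (2) gives
$$n^2(s-1)\le\mathbb E\Big(\sum_{j\le n}\varepsilon_jX_j\Big)^2\le sBn\qquad\text{for all }n.$$
Hence $s=1$. So $\psi$ is centered with the stated covariance, which determines its law.

**Existence** (following [3]). Fix an edge $\{o,o'\}$ and declare each endpoint to be the parent of the other. The parent of any other vertex is its neighbour nearer to this edge. Write $v^-$ for the parent of $v$, and call the other $q$ neighbours of $v$ its children.

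Let $(\psi(o),\psi(o'))\sim N(0,\Sigma_2)$. Independently, let $(g_w)$ be i.i.d. standard normal variables. Put $\tau^2=1-\phi_2=(d^2-\lambda^2)/(dq)>0$. For each child $w$ of $v$, define
$$\psi(w)=\frac{\lambda\psi(v)-\psi(v^-)}q+\eta_w,\qquad
\eta_w=\tau\Big(g_w-\frac1q\sum_{w'\text{ child of }v}g_{w'}\Big).\tag{3}$$
The *noise blocks* $N_v=(\eta_w)_{w\text{ child of }v}$ are i.i.d. Each block sums to zero, so (i) holds.

We check the covariance by induction, adding all the children of one vertex $v$ at a time. Let $w$ be a child of $v$, and let $u$ be an old vertex at distance $k\ge0$ from $v$. Then
$$\mathbb E[\psi(u)\psi(w)]=(\lambda\phi_k-\phi_{|k-1|})/q=\phi_{k+1},$$
as required. Let $a$ be the common variance of the children, and $b$ the covariance of two distinct children. Since $\psi(w)-\psi(w')=\tau(g_w-g_{w'})$, we have $a-b=1-\phi_2$. Multiplying (i) at $v$ by $\psi(w)$ and taking expectations gives
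$$a+(q-1)b=\lambda\phi_1-\phi_2=1+(q-1)\phi_2.$$
Hence $a=1$ and $b=\phi_2$. This completes the induction, and (ii) and (iii) follow. ∎

The law of $(X_j)$ does not depend on the path, so we may take a path starting with $o',o$. Then
$$X_j=\frac{\lambda X_{j-1}-X_{j-2}}q+e_j\qquad(j\ge3),\tag{4}$$
where the $e_j$ are i.i.d. $N(0,\sigma^2)$, independent of $(X_1,X_2)$, and $\sigma^2=\tau^2(1-1/q)>0$.

## 3. The phase transition: proof of Theorem 2

A *ray* is an infinite simple path $v_1,v_2,\dots$ with $\{v_1,v_2\}=\{o,o'\}$. Put
$$H=\sup_{\text{rays}}\ \liminf_{j\to\infty}\psi(v_j).$$
If $\alpha<H$, then $\{\psi>\alpha\}$ contains the tail of a ray, so it has an infinite component. Conversely, an infinite component contains an infinite simple path, and this path eventually follows a ray, so $\alpha\le H$. In particular $H$ is measurable: it is the supremum of the rational levels at which there is an infinite component. It remains to show that $H$ is almost surely a finite constant.

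**$H$ is constant.** The field (3) is a function of independent inputs: the pair $(\psi(o),\psi(o'))$ and the blocks $N_v$. By the Lemma, changing finitely many inputs changes $\psi$ along each ray by a sequence that tends to zero. This does not change $H$. By Kolmogorov's zero–one law, $H$ is almost surely a constant $\alpha_c\in[-\infty,\infty]$.

**$\alpha_c>-\infty$.** Choose $L$ with $\mathbb P(\|N_v\|_\infty\le L)>1/q$. These events are independent for different $v$. A supercritical Galton–Watson process survives with positive probability, so with positive probability they occur at all the vertices of some ray. By the Lemma, $\psi$ is bounded on that ray, and then $H>-\infty$.

**$\alpha_c<\infty$.** A union bound over the paths with $n$ vertices starting at $v$ gives
$$\mathbb P\big(v\text{ lies in an infinite component of }\{\psi>\alpha\}\big)\le dq^{n-2}p_n(\alpha).\tag{5}$$
For $\alpha>0$, (2) gives
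$$p_n(\alpha)\le\mathbb P(X_1+\dots+X_n>n\alpha)\le e^{-n\alpha^2/(2B)}.$$
Letting $n\to\infty$ in (5) shows that $\alpha_c\le\sqrt{2B\log q}$. ∎

## 4. Entropic repulsion: proof of Theorem 3

Let $Q=\Sigma_n^{-1}$. For $n=1$ we have $Q=1$. For $n\ge2$, the density of $(X_1,\dots,X_n)$ can be read off from (4):
$$x^{\mathsf T}Qx=(x_1,x_2)\Sigma_2^{-1}(x_1,x_2)^{\mathsf T}+\sigma^{-2}\sum_{j=3}^n\Big(x_j-\frac{\lambda x_{j-1}-x_{j-2}}q\Big)^2.$$
This formula and (2) give
$$Q_{ij}=0\ \text{ if }|i-j|>2,\qquad \sum_j|Q_{ij}|\le M,\qquad z^{\mathsf T}Qz\ge\kappa|z|^2,\tag{6}$$
where $M$ and $\kappa=1/B$ depend only on $d$ and $\lambda$. We use nothing else about $Q$.

Given $A_n$, the vector $Y=(X_i-\alpha)_{i\le n}$ has density
$$f(y)\propto\exp\Big(-\tfrac12(y+\alpha\mathbf 1)^{\mathsf T}Q(y+\alpha\mathbf 1)\Big),\qquad y\in(0,\infty)^n.$$
We integrate by parts with a vector field that is concentrated near the index $k$ and has no flux through the walls $y_i=0$.

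Define $\theta\in(0,1)$ by $\theta^{-2}=1+\kappa/(4M)$, and put
$$\omega_i=\theta^{|i-k|},\qquad W=\sum_{m\in\mathbb Z}\theta^{2|m|},\qquad F_i(y)=\omega_i^2\,y_i\,f(y).$$
Then $\sum_i\omega_i^2\le W$, and $|\omega_i/\omega_j-1|\le\kappa/(4M)$ whenever $Q_{ij}\ne0$. Write $z_i=\omega_iy_i$. By (6) and the Cauchy–Schwarz inequality,
$$
\begin{aligned}
-\frac{\operatorname{div}F}{f}
&=\sum_{i,j}\omega_i^2y_iQ_{ij}(y_j+\alpha)-\sum_i\omega_i^2\\
&=z^{\mathsf T}Qz+\sum_{i,j}\Big(\frac{\omega_i}{\omega_j}-1\Big)Q_{ij}z_iz_j+\alpha\sum_{i,j}\omega_iz_iQ_{ij}-\sum_i\omega_i^2\\
&\ge\kappa|z|^2-\frac\kappa4|z|^2-M|\alpha|\sqrt W\,|z|-W\\
&\ge\frac\kappa2|z|^2-K,
\end{aligned}
$$
where $K=W(1+M^2\alpha^2/\kappa)$.

Let $t\ge t_0:=2\sqrt{K/\kappa}$. Since $|z|\ge z_k=y_k$, we obtain
$$-\operatorname{div}F\ge\frac{\kappa t^2}4\,f\qquad\text{on }\{y\in(0,\infty)^n:\ y_k>t\}.$$
Integrate over this region, and write $G(t)=\mathbb P(Y_k>t\mid A_n)$. For $i\ne k$ the term $\partial_iF_i$ integrates to zero, because $F_i$ vanishes at $y_i=0$ and has Gaussian decay. The term $-\partial_kF_k$ integrates to $t$ times the conditional density of $Y_k$ at $t$. Therefore
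$$-tG'(t)\ge\frac{\kappa t^2}4\,G(t).$$
Since $G(t_0)\le1$, it follows that
$$G(t)\le e^{-\kappa(t^2-t_0^2)/8}\qquad(t\ge t_0).$$

Now let $x\ge2|\alpha|+4t_0$ and $t=x-\alpha$. Then $t\ge x/2\ge2t_0$, so $t^2-t_0^2\ge3x^2/16>x^2/8$. Hence
$$\mathbb P(X_k\ge x\mid A_n)<e^{-\kappa x^2/64}.$$
Finally, $2|\alpha|+4t_0\le C(1+|\alpha|)$ with $C$ depending only on $\kappa$ and $M$. ∎

This completes the proofs of the three main theorems stated in [1].

## 5. The critical level: proof of Theorem 4

**The limit exists.** Fix $\alpha$. By Theorem 3 there is a bounded interval $I=(\alpha,\beta)$ with $\mathbb P(X_k\notin I\mid A_n)\le1/8$ for all $k\le n$. So for $n\ge2$ the event
$$A_n^*=A_n\cap\{X_1,X_2,X_{n-1},X_n\in I\}$$
has probability at least $p_n/2$.

By (4), the pairs $(X_j,X_{j+1})$ form a stationary Markov chain. The density of $(X_3,X_4)$ at $y$, given $(X_1,X_2)=x$, is positive and continuous on $\mathbb R^2\times\mathbb R^2$. For $x,y\in I^2$ it is therefore at least $2\delta$ times the stationary density at $y$, for some $\delta>0$. Hence
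$$\mathbb P\big(A_{n+2}^*\mid(X_1,X_2)=x\big)\ge2\delta\,\mathbb P(A_n^*)\ge\delta p_n\qquad(x\in I^2,\ n\ge2).\tag{7}$$
The Markov property now gives $p_{m+n}\ge\mathbb P(A_m^*)\,\delta p_n\ge\frac\delta2p_mp_n$ for $m,n\ge2$. So $\log(\delta p_n/2)$ is superadditive. By Fekete's lemma, $r(\alpha)$ exists and lies in $(0,1]$.

**If $qr(\alpha)<1$, then $\alpha\ge\alpha_c$.** This is immediate from (5).

**If $qr(\alpha)>1$, then $\alpha\le\alpha_c$.** Fix $n\ge2$ with $\delta q^np_n\ge2$. Call $v$ *good* if $\psi(v^-),\psi(v)\in I$. Condition on the event that $o$ is good, which has positive probability. Let $S_0=\{o\}$. Let $S_{i+1}$ consist of the good vertices that lie $n$ generations below a vertex of $S_i$ and are joined to it in $\{\psi>\alpha\}$.

Condition further on the field down to the generation containing $S_i$. Each vertex of $S_i$ contributes some number $\xi$ of vertices to $S_{i+1}$. These numbers are independent, because they use disjoint sets of noise blocks. They satisfy $0\le\xi\le q^n$, and $\mathbb E\xi\ge2$ by (7). With $t=2q^{-2n}$,
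$$\mathbb Ee^{-t\xi}\le1-2t+\tfrac12t^2q^{2n}=1-t\le e^{-t}.$$
Multiplying over $S_i$ and averaging gives $\mathbb Ee^{-t|S_{i+1}|}\le\mathbb Ee^{-t|S_i|}$. Thus $\mathbb P(S_i=\emptyset)\le e^{-t}<1$ for every $i$. These events increase with $i$, so with positive probability no $S_i$ is empty. In that case the component of $o$ is infinite. Hence $\alpha\le\alpha_c$.

**The equation.** Prékopa's theorem [8] says that if $h(\alpha,x)$ is log-concave on $\mathbb R\times\mathbb R^n$, then $\int h(\alpha,x)\,dx$ is log-concave in $\alpha$. Apply it to the density of $(X_1,\dots,X_n)$ times the indicator of the convex set $\{(\alpha,x):\min_jx_j>\alpha\}$. It shows that $\log p_n$ is concave.

Hence $\ell(\alpha)=\log(qr(\alpha))$ is finite and concave on $\mathbb R$, and so continuous. We have shown that $\ell\ge0$ to the left of $\alpha_c$ and $\ell\le0$ to the right. Therefore $\ell(\alpha_c)=0$.

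For $\alpha<0$, the Lemma shows that $A_n$ occurs whenever $|X_1|,|X_2|,|e_3|,\dots,|e_n|$ are all less than $|\alpha|/D$. Thus $r(\alpha)\ge\mathbb P(|e_3|<|\alpha|/D)$, which tends to $1$ as $\alpha\to-\infty$. So $\ell$ is positive near $-\infty$. A concave function with this property has at most one zero. ∎

## 6. Remarks

**The range of $\lambda$ is optimal.** For $\lambda=d$, the centered wave is a constant $Z\sim N(0,1)$. For $\lambda=-d$, it alternates between $Z$ and $-Z$. The critical level $H$ is then $Z$ or $-|Z|$, so Theorem 2 fails. For $|\lambda|>d$ no wave exists, since $|\phi_1|>1$.

**Sources of the techniques.** The integration by parts in Section 4 is a localized form of the classical virial (equipartition) identity, with exponential weights in the manner of Combes and Thomas [9]. Extracting a supercritical process from every $n$-th generation, as in Section 5, is a standard device for branching processes; see for example Kingman [10].
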